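\documentclass{amsart}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\NN}{\mathcal N}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Asymptotics and uniqueness for coagulation with product kernel]{Exact asymptotics and uniqueness of self-similar solutions to coagulation equations with product kernel}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study self-similar profiles $g$ of Smoluchowski's coagulation equation with kernel $x^\alpha y^\beta+x^\beta y^\alpha$. Niethammer and Vel\'azquez bounded $x^{1+\alpha+\beta}g(x)$ above and below near $x=0$ and conjectured that it converges to an explicit constant. We prove this for $0<\alpha=\beta<1/2$ and for $0<\alpha\le\beta\le1/3$. For all $0<\alpha=\beta<1/2$ we also prove that the profile with given mass is unique, and that it approaches the power law with damped oscillations in $\log x$.
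\end{abstract}

\maketitle

\section{Introduction}

If clusters of sizes $\xi$ and $\eta$ merge at rate $K(\xi,\eta)$, their size distribution $f$ is governed by Smoluchowski's equation
\begin{equation}\label{coag}
\partial_t f(\xi,t)=\tfrac12\int_0^\xi d\eta\,K(\xi-\eta,\eta)f(\xi-\eta,t)f(\eta,t)-f(\xi,t)\int_0^\infty d\eta\,K(\xi,\eta)f(\eta,t).
\end{equation}
This paper is concerned with the product kernel
\begin{equation}\label{kernel}
K(\xi,\eta)=\xi^\alpha\eta^\beta+\xi^\beta\eta^\alpha,\qquad 0<\alpha\le\beta<\tfrac12,\qquad \alpha+\beta=2\lambda .
\end{equation}
Solutions are expected to become self-similar for large times. Self-similar solutions with finite mass exist \cite{EMR,FL}, and two basic questions are how they behave for small clusters and whether they are unique.

For small clusters, formal arguments predict a profile proportional to $x^{-(1+2\lambda)}$ \cite{DE,Le}. Escobedo and Mischler \cite{EM} identified the exponent up to an arbitrarily small error. Niethammer and Vel\'azquez \cite{NV} obtained upper and lower bounds with the exact exponent, for a class of kernels containing \eqref{kernel}. They left open whether the prefactor converges. Simulations show oscillations around the power law \cite{FilL,Lee}, and McLeod, Niethammer and Vel\'azquez \cite{MNV} described them by formal asymptotics for $\alpha=\beta\to0$.

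Uniqueness is known for the solvable kernels \cite{MP}, for small perturbations of the constant kernel with homogeneity zero \cite{NV2,NTV,Th}, and for $K=2(\xi\eta)^{\lambda}$ with $\lambda<0$ \cite{La}. Partial results for $\alpha\le0$ are in \cite{CM}. We know of no earlier uniqueness theorem for any of the kernels \eqref{kernel}.

To state our results we recall the equation for the profile. A mass-conserving self-similar solution has the form $f(\xi,t)=s^{-2}g(\xi/s)$, where $s=s(t)$ can be normalized by $s'=s^{2\lambda}$. As in \cite{FL,NV}, the equation for $g$ is understood in the integrated form
\begin{equation}\label{flux}
x^2g(x)=\int_0^xdy\int_{x-y}^\infty dz\,yK(y,z)g(y)g(z).
\end{equation}
With $B$ the Beta function, we put
\[
g(x)=h_\lambda x^{-(1+2\lambda)}h(x),\qquad h_\lambda=\frac{\alpha\beta}{2\lambda\,B(1-\alpha,1-\beta)},
\]
and obtain
\begin{equation}\label{heq}
h(x)=h_\lambda x^{2\lambda-1}\int_0^xdy\,y^{-2\lambda}h(y)\int_{x-y}^\infty dz\,K(y,z)z^{-(1+2\lambda)}h(z).
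\end{equation}
By a \emph{solution} we mean a measurable function $h\colon(0,\infty)\to(0,\infty)$ that satisfies \eqref{heq} almost everywhere. We identify it with the right-hand side of \eqref{heq}. No decay or regularity is assumed. The function $h\equiv1$ is a solution, and if $h$ is a solution then so is $h(c\,\cdot)$ for every $c>0$.

The main theorem of \cite{NV} states that $\sup h<\infty$ and $\liminf_{x\to0}h>0$, and the remark following it conjectures that $h(x)\to1$. Our first result proves this conjecture in the following cases.

\begin{theorem}\label{T.limit}
Let $K$ be given by \eqref{kernel} and assume that
\begin{equation}\label{range}
\alpha=\beta\qquad\text{or}\qquad\beta\le\tfrac13 .
\end{equation}
Then every solution $h$ of \eqref{heq} is bounded and continuous, and
\begin{equation}\label{limit}
\lim_{x\to0}h(x)=1 .
\end{equation}
Moreover, either $h\equiv1$ or $\int_0^\infty dx\,(x+x^2)g(x)<\infty$.
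\end{theorem}

For equal exponents we can classify all solutions and find the next term in \eqref{limit}.

\begin{theorem}\label{T.unique}
Let $\alpha=\beta=\lambda\in(0,1/2)$. If $h_1$ and $h_2$ are nonconstant solutions of \eqref{heq}, then $h_2=h_1(c\,\cdot)$ for some $c>0$.
\end{theorem}

Rescaling multiplies the mass $\int xg\,dx$ by $c^{2\lambda-1}$, and \cite{FL} provides a positive solution of \eqref{flux} with finite mass. Hence \eqref{flux} has \emph{exactly one} positive solution for each prescribed finite positive mass.

\begin{theorem}\label{T.osc}
Let $\alpha=\beta=\lambda\in(0,1/2)$. The equation
\begin{equation}\label{char}
(\lambda-\mu)B(1-\lambda,1-\lambda)=(2\lambda-\mu)B(1-\lambda+\mu,1-\lambda)
\end{equation}
has exactly two roots with $\re\mu\ge0$. They are simple and of the form $\mu_\pm=\mu_1\pm i\mu_2$ with $\mu_1,\mu_2>0$. For every nonconstant solution $h$ there are $A>0$ and $\varphi\in\R$ such that
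\begin{equation}\label{expansion}
h(x)=1+Ax^{\mu_1}\cos(\mu_2\log x+\varphi)+O(x^{2\mu_1})\qquad\text{as }x\to0 .
\end{equation}
\end{theorem}

Equation \eqref{char} and the oscillating term in \eqref{expansion} were found formally in \cite{MNV}. There the growth of the oscillations is explained, for small $\lambda$, by an approximate energy. Our key estimate, Lemma \ref{L.energy}, is a rigorous substitute for that computation which needs no small parameter.

The proofs use Laplace transforms, as do \cite{MP,NV2}. For uniqueness we first match one moment by rescaling, as in \cite{La}, and then apply a frequency argument of the type known in control theory as the circle criterion \cite{Za}. We do not use the bounds of \cite{NV}.

\begin{remark}
We do not prove \eqref{limit} for all kernels admitted in \cite{NV}, since the product structure is essential to our argument. For the related constant flux problem, some kernels do have log-periodic solutions \cite{FLNV}. Within the family \eqref{kernel}, the case $\alpha<\beta$ with $\beta>1/3$ is not covered. Assumption \eqref{range} enters only through the explicit inequalities of Lemma \ref{L.mult}.
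\end{remark}

\section{The upper bound}

Throughout the paper $h$ is a solution, $H(X)=h(e^X)$, the index $j$ takes the values $\alpha$ and $\beta$, and
\[
a=1-\alpha,\quad b=1-\beta,\quad\delta=\beta-\alpha,\quad p=\frac{\beta}{2\lambda},\quad r=\frac{\alpha}{2\lambda}.
\]
Thus $p+r=1$. Constants $C$ may depend on $\alpha$, $\beta$ and $h$. We write $\psi=\Gamma'/\Gamma$ and use that $\Gamma>0.885$ on $(0,\infty)$.

For a kernel $m$ on $\R$ we call $\hat m(\mu)=\int ds\,m(s)e^{-\mu s}$ its multiplier, since $m*e^{\mu X}=\hat m(\mu)e^{\mu X}$. Kernels given only for $s>0$ are extended by zero. We need two theorems of Wiener for $m\in L^1(\R)$ (see \cite{Ru}).
\begin{itemize}
\item[(W1)] Suppose that $\hat m\ne0$ on $i\R$, that $F$ is bounded, and that $m*F\to0$ as $X\to-\infty$. Then $m'*F\to0$ as $X\to-\infty$ for every kernel $m'\in L^1(\R)$. The same holds at $+\infty$.
\item[(W2)] If $\hat m\ne1$ on $i\R$, then $\hat m/(1-\hat m)$ is the multiplier of an $L^1$ kernel.
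\end{itemize}

\subsection{Laplace transforms}

Let $v_j(x)=jx^j\int_x^\infty dz\,z^{-1-j}h(z)$. Then \eqref{heq} reads
\begin{equation}\label{conv}
x^{1-2\lambda}h(x)=\int_0^x\frac{dy\,h(y)}{B(a,b)}\Big[\frac{p\,v_\alpha(x-y)}{y^{\beta}(x-y)^{\alpha}}+\frac{r\,v_\beta(x-y)}{y^{\alpha}(x-y)^{\beta}}\Big].
\end{equation}
The function $x^{-j}v_j$ is positive and nonincreasing, and $h$ is positive and finite. So \eqref{conv} forces $v_j<\infty$ everywhere and $\int_0^1dy\,y^{-\beta}h(y)<\infty$. The following functions are therefore finite and positive:
\begin{align*}
V_j(X)&=\frac1{\Gamma(1-j)}\int_0^\infty d\xi\,\xi^{-j}e^{-\xi}\,h(e^X\xi),\\
U_j(X)&=\frac j{\Gamma(1-j)}\int_0^\infty d\xi\,\xi^{-1-j}(1-e^{-\xi})\,h(e^X\xi),\\
M(X)&=\frac1{\Gamma(a+b)}\int_0^\infty d\xi\,\xi^{1-2\lambda}e^{-\xi}\,h(e^X\xi),\\
N(X)&=\frac{2\lambda}{\Gamma(a+b)}\int_0^\infty d\xi\,\xi^{-1-2\lambda}\big(1-(1+\xi)e^{-\xi}\big)\,h(e^X\xi).
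\end{align*}
Each is the convolution of $H$ with a probability density that has exponential tails. The multipliers are, in the same order,
\begin{equation}\label{symbols}
\frac{\Gamma(1-j+\mu)}{\Gamma(1-j)},\quad
\frac{j}{j-\mu}\frac{\Gamma(1-j+\mu)}{\Gamma(1-j)},\quad
\frac{\Gamma(a+b+\mu)}{\Gamma(a+b)},\quad
\frac{2\lambda}{2\lambda-\mu}\frac{\Gamma(a+b+\mu)}{\Gamma(a+b)} .
\end{equation}
For $s>0$ we introduce the probability densities
\[
k_\alpha(s)=\frac{e^{-as}(1-e^{-s})^{-\beta}}{B(a,b)},\qquad
k_\beta(s)=\frac{e^{-bs}(1-e^{-s})^{-\alpha}}{B(a,b)} .
\]
Both are bounded by a multiple of $k_0(s)=e^{-bs}(1+s^{-\beta})$. Comparing multipliers, we find $V_j=k_j*M$ and
\begin{equation}\label{linear}
U_j(X)=j\int_0^\infty ds\,e^{-js}V_j(X+s),\qquad N(X)=2\lambda\int_0^\infty ds\,e^{-2\lambda s}M(X+s).
\end{equation}
With $x=e^X$ and $y=xe^{-s}$, equation \eqref{conv} becomes
\begin{equation}\label{Heq}
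H(X)=\int_0^\infty ds\,H(X-s)\big[p\,k_\beta(s)v_\alpha(x-y)+r\,k_\alpha(s)v_\beta(x-y)\big].
\end{equation}

\begin{lemma}\label{L.laplace}
We have
\begin{equation}\label{MN}
M=pU_\alpha V_\beta+rU_\beta V_\alpha,\qquad N=U_\alpha U_\beta .
\end{equation}
\end{lemma}

\begin{proof}
By Tonelli's theorem, $\Gamma(1-j)U_j(X)=\int_0^\infty d\xi\,\xi^{-j}e^{-\xi}v_j(e^X\xi)$. Hence the first identity is the Laplace transform of \eqref{conv} at the point $e^{-X}$. By \eqref{linear}, $(e^{-jX}U_j)'=-je^{-jX}V_j$. It follows that
\[
(e^{-2\lambda X}U_\alpha U_\beta)'=-2\lambda e^{-2\lambda X}M=(e^{-2\lambda X}N)' .
\]
Both $e^{-2\lambda X}U_\alpha U_\beta$ and $e^{-2\lambda X}N$ vanish at $+\infty$, so they agree.
\end{proof}

\subsection{An explicit bound}

\begin{lemma}\label{L.upper}
The function $h$ is bounded and continuous, and
\begin{equation}\label{PR}
pU_\alpha\le P:=\frac{4^{-\alpha}\Gamma(b)}{\Gamma(a+b)},\qquad rU_\beta\le R:=\frac{4^{-\beta}\Gamma(a)}{\Gamma(a+b)} .
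\end{equation}
If $\alpha=\beta$, then $U_\alpha\le2P<2.01$.
\end{lemma}

\begin{proof}
The function $\vartheta(\xi)=1-\xi/(e^\xi-1)$ is concave. Its tangents at $0$, $2$ and $3$ give
\[
\vartheta(\xi)\le\min\{\xi/2,\ 0.276+0.2056\,\xi,\ 0.504+0.1131\,\xi\}.
\]
These three lines lie below the concave function $\sqrt\xi/2$ on $[0,1]$, $[1,5/2]$ and $[5/2,4]$ respectively, as one checks at the endpoints. Hence $\vartheta(\xi)\le\min\{1,\sqrt\xi/2\}\le(\xi/4)^j$.

The quotient of the weights in the definitions of $N$ and $U_\beta$ equals
\[
\frac{\Gamma(b)}{p\,\Gamma(a+b)}\,\xi^{-\alpha}\vartheta(\xi)\le\frac Pp .
\]
Thus $U_\alpha U_\beta=N\le(P/p)U_\beta$, which is the first bound in \eqref{PR}. The second follows by exchanging $\alpha$ and $\beta$. For $\alpha=\beta$ the duplication formula gives $2P=\sqrt\pi/\Gamma(a+\frac12)<2.01$.

Both $v_j(e^X)$ and $\int_X^{X+1}H$ are at most $CU_j(X)$, so they are bounded. Now \eqref{Heq} gives $H\le Ck_0*H$, and hence $H\le Ck_0*k_0*H$. Since $\beta<1/2$, we have $k_0*k_0(s)\le C(1+s)e^{-bs}$. Therefore $H$ is bounded. The right-hand side of \eqref{conv} is then a sum of convolutions of functions in $L^2_{loc}[0,\infty)$, so it is continuous.
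\end{proof}

\section{The limit at the origin}

We put $u_j=U_j-1$ and $u=pu_\alpha+ru_\beta$. The second identity in \eqref{MN} shows that the integral of $u$ over a long interval is essentially $-\int u_\alpha u_\beta$. We use the first identity to bound the same integral from below.

\subsection{A linear inequality}

Define
\[
Z(X)=b\int_0^\infty ds\,e^{-bs}M(X-s),\qquad\zeta=\frac MZ-1,
\]
so that $(\log Z)'=b\zeta$. For $s>0$ let $\ell_j(s)=k_j(s)-b\int_s^\infty k_j$. Since $e^{bs}k_j$ is decreasing and $\ell_j'=e^{-bs}(e^{bs}k_j)'$, the kernel $\ell_j$ is decreasing and positive. Its multiplier is
\begin{equation}\label{ellhat}
\hat\ell_j(\mu)=\frac{(b+\mu)\hat k_j(\mu)-b}{\mu}.
\end{equation}
The mass $q_j=\int\ell_j=1-b\int sk_j(s)\,ds$ lies in $(0,1)$ and is given by
\begin{equation}\label{q}
q_\beta=b\big(\psi(1+b)-\psi(a+b)\big),\qquad q_\alpha=\frac\delta a+b\big(\psi(1+a)-\psi(a+b)\big).
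\end{equation}

\begin{lemma}\label{L.linear}
The function $\zeta$ is bounded and satisfies
\begin{equation}\label{sub}
\zeta\le u+T\zeta,\qquad\text{where}\quad TF:=pU_\alpha\,(\ell_\beta*F)+rU_\beta\,(\ell_\alpha*F).
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{MN} and \eqref{PR} we have $M\le Ck_0*M$. The function $e^{(a+b)X}M$ is increasing, so $M(X-s)\le e^{2s}M(X)$ for $s>0$. Splitting the convolution at a small $s=\eps$ gives $M\le\frac12M+CZ$. Hence $\zeta$ is bounded.

From \eqref{ellhat} we get $V_j-Z=\ell_j*(M-Z)=b^{-1}\ell_j*Z'$. By Fubini's theorem and the inequality $1-t\le-\log t$,
\begin{align*}
\frac{V_j(X)}{Z(X)}-1&=\frac1b\int_0^\infty ds\,|\ell_j'(s)|\Big(1-\frac{Z(X-s)}{Z(X)}\Big)\\
&\le\int_0^\infty ds\,|\ell_j'(s)|\int_0^sdt\,\zeta(X-t)=(\ell_j*\zeta)(X).
\end{align*}
Dividing the first identity in \eqref{MN} by $Z$ now yields \eqref{sub}.
\end{proof}

\subsection{Bounds for the multipliers}

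Let $\Theta$ be the multiplier of $U_\alpha$ divided by that of $U_\beta$, and set
\[
\rho=Pq_\beta+Rq_\alpha,\qquad q_*=(pq_\beta^2+rq_\alpha^2)^{1/2}.
\]

\begin{lemma}\label{L.mult}
Assume \eqref{range}. There are a constant $c>0$ and a continuous function $\chi(\omega)\ge1$ such that, for $\mu=i\omega\in i\R$,
\begin{gather}
\chi^2|\hat\ell_\beta|\le q_\beta,\qquad\chi|\hat\ell_\alpha|\le q_\alpha,\label{m1}\\
p\chi^{-2}|\Theta|^2+r\le c\re\Theta,\label{m2}\\
\rho+cq_*<1.\label{m3}
\end{gather}
\end{lemma}

\begin{proof}
If $\alpha=\beta$, we take $\chi=c=1$. Then \eqref{m1} and \eqref{m2} are clear. The number
\[
q:=q_\alpha=1-\sum_{n\ge0}\frac{a}{n+a}\cdot\frac a{n+2a}
\]
is decreasing in $a$ and equals $1-\log2<0.31$ at $a=1/2$. Thus $\rho+q_*=(2P+1)q<3.01\cdot0.31<1$.

From now on let $\alpha<\beta\le1/3$ and $\tau=\alpha/\beta$. Then $p=1/(1+\tau)$, $r=\tau p$ and $\delta\le(1-\tau)/3$. By symmetry we may assume $\omega>0$. Define
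\[
G_{x,y}(\mu)=\frac{\Gamma(x)\Gamma(y+\mu)}{\Gamma(y)\Gamma(x+\mu)} .
\]
The series for $\psi$ gives
\begin{equation}\label{logG}
\log G_{x,y}(i\omega)=\int_x^ydt\,\Big(\Lambda(t)+i\sum_{n\ge0}\frac{\omega}{(n+t)^2+\omega^2}\Big),
\end{equation}
where $\Lambda(t)=\sum_{n\ge0}\omega^2(n+t)^{-1}((n+t)^2+\omega^2)^{-1}$ is positive and decreasing. We choose $\chi=|G_{1+a,\,1+a+\delta/2}(i\omega)|\ge1$.

\smallskip
\emph{Proof of \eqref{m1}.} Let $y=x+\theta$ and $z=y+\eps$ with $x,\theta,\eps>0$. Suppose that $z\le3$, $\theta+\eps\le1/2$ and $\log(1+\theta/\eps)\ge8\theta/3$. We claim that $F(\mu)=(G_{x,y}(\mu)-1)/\mu$ satisfies
\begin{equation}\label{claim}
|F(i\omega)G_{y,z}(i\omega)|\le F(0).
\end{equation}
For $0<t<\min\{1,z\}$ the Beta integral yields
\[
G_{z-t,z}(\mu)=1+\frac{L(t)}{\Gamma(z)}\int_0^\infty ds\,\frac{(1-e^{-\mu s})e^{-zs}}{(1-e^{-s})^{1+t}},\qquad L(t)=\frac{t\,\Gamma(z-t)}{\Gamma(1-t)} .
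\]
For $t\le1/2$ we have $\psi(z-t)-\psi(1-t)\le\frac1{1-t}+\frac1{2-t}\le\frac83$. Hence $L(\theta+\eps)\ge L(\eps)$, and
\[
FG_{y,z}=\frac{G_{x,z}-G_{y,z}}\mu=\int_0^\infty ds\,\frac{1-e^{-\mu s}}{\mu}\,m(s)\qquad\text{with }m\ge0 .
\]
Since $|1-e^{-i\omega s}|\le\omega s$, this proves \eqref{claim}.

Now \eqref{ellhat} can be written as
\[
\hat\ell_\beta=b\,\frac{G_{a+b,1+b}-1}{\mu},\qquad\hat\ell_\alpha=b\,\frac{G_{a+b,1+a}-1}{\mu}+\frac{\delta}{a\,G_{a,a+b}} .
\]
We apply \eqref{claim} twice with $x=a+b$. The choice $(\theta,\eps)=(\alpha,\delta)$ is admissible because $\log(\beta/\delta)\ge\tau\ge3\alpha$. The choice $(\theta,\eps)=(\beta,\delta/2)$ is admissible because $\log3>8/9$. The monotonicity of $\Lambda$ gives $\chi^2\le|G_{1+b,1+a}|$ and $\chi\le|G_{a,a+b}|$. Together these bounds imply \eqref{m1}.

\smallskip
\emph{Proof of \eqref{m2}.} By \eqref{symbols}, $\Theta=\Theta_0D$ with $D=G_{b,a}$ and $\Theta_0=\tau(\beta-i\omega)/(\alpha-i\omega)$. A direct computation gives
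\[
p|\Theta_0|^2+r=\re\Theta_0=\frac{\alpha^2+\tau\omega^2}{\alpha^2+\omega^2}\ge\tau,\qquad0\le\omega\im\Theta_0\le\delta\tau .
\]
For $t\ge2/3$, the sum in the imaginary part of \eqref{logG} is at most $\omega\psi'(2/3)<3.2\,\omega$. It is also at most its value at $t=1/2$, which is $\frac\pi2\tanh\pi\omega$. Thus $0\le\arg D\le\delta\min\{3.2\,\omega,\pi/2\}$, and
\begin{equation}\label{ReTheta}
\frac{\re\Theta}{|D|\re\Theta_0}\ge1-\frac{\pi^2\delta^2}8-3.2\,\delta^2\ge1-\frac{(1-\tau)^2}2 .
\end{equation}
Next, put $\gamma=\omega^2/(b^2+\omega^2)$ and
\[
\kappa=\frac{a(1+a)}{b(1+b)}\le1+2.4\,\delta\le1+0.8(1-\tau).
\]
Since $1+a+\delta/2\le2+b$, we have
\[
\log\frac{|D|}{\chi^2}\le\int_b^adt\,\big(\Lambda(t)-\Lambda(t+2)\big)\le\gamma\log\kappa,
\]
and so $|D|/\chi^2\le1+\gamma(\kappa-1)$. Using $|D|\ge1$ and $p\gamma|\Theta_0|^2\le p\tau^2\le r\re\Theta_0$, we obtain
\[
p\chi^{-2}|\Theta|^2+r\le\big(1+r(\kappa-1)\big)|D|\re\Theta_0\le1.14\,|D|\re\Theta_0 .
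\]
In the last step we used $\tau(1-\tau)/(1+\tau)\le3-2\sqrt2$. By \eqref{ReTheta}, inequality \eqref{m2} holds with $c=2.28/(1+2\tau-\tau^2)$.

\smallskip
\emph{Proof of \eqref{m3}.} For $2/3\le b\le1$ we have
\[
\sum_{n\ge0}\frac b{(n+1+b)(n+2b)}\le0.3+\sum_{n\ge1}\frac1{(n+2)^2}<0.7 .
\]
With $t=\alpha/a\in(0,1/2]$, it follows from \eqref{q} and the series for $\psi$ that
\begin{equation}\label{qbound}
q_\beta\le0.7\alpha,\qquad q_\alpha\le0.7\beta+\frac\delta a=(1.7+t)\beta-t\le1.7\beta-\tfrac23\alpha .
\end{equation}
We have $\Gamma(b)<1.36$ and $\Gamma(a)\le1/a=1+t$. Moreover $\alpha4^{-\alpha}\le\alpha/(1+\alpha)\le t-t^2$. The function $4^{-\beta}((1.7+t)\beta-t)$ increases in $\beta\le1/3$, and $4^{-1/3}<0.63$. Hence
\begin{align*}
0.885\,\rho&\le0.952(t-t^2)+0.63(1+t)\,\frac{1.7-2t}3\\
&=0.357+0.889\,t-1.372\,t^2<0.502,
\end{align*}
so $\rho<0.57$. Also by \eqref{qbound},
\[
q_*^2\le\frac{0.49\tau^2+\tau(1.7-\frac23\tau)^2}{9(1+\tau)}\le\frac{\tau(2.89-1.33\tau)}{9(1+\tau)} .
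\]
Since $(1+2\tau-\tau^2)^2-(1+3\tau)=\tau(1-\tau)(1+3\tau-\tau^2)\ge0$, we find
\[
c^2q_*^2\le0.5776\,\frac{\tau(2.89-1.33\tau)}{(1+\tau)(1+3\tau)}\le0.5776\cdot0.31<0.43^2 .
\]
The middle inequality holds because $0.31-1.65\tau+2.26\tau^2$ has no real zero. This proves \eqref{m3}.
\end{proof}

\subsection{An energy estimate}

Consider intervals $I=[X_0,X_1]$. We write $\E$ for any quantity with the following two properties. It is bounded independently of $I$. If $H\to1$ at both $\pm\infty$, it tends to zero as $X_0\to-\infty$ and $X_1\to\infty$.

\begin{lemma}\label{L.energy}
Assume \eqref{range}. There is $c_0>0$ such that
\begin{equation}\label{energy}
\log\frac{Z(X_1)}{Z(X_0)}+c_0\int_Iu_\beta^2\le\E .
\end{equation}
\end{lemma}

\begin{proof}
The operator $T$ preserves positivity and has norm at most $\rho<1$ on $L^\infty$. Let $\bar\zeta=\sum_{n\ge0}T^nu$. Then $\bar\zeta=u+T\bar\zeta$, and iterating \eqref{sub} gives $\zeta\le\bar\zeta$. If $H\to1$ at $\pm\infty$, then $\bar\zeta\to0$ at $\pm\infty$.

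If $F$ is bounded and $\int(1+|s|)|m(s)|\,ds<\infty$, then
\begin{equation}\label{cut}
\|1_I(m*F)-m*(1_IF)\|_{L^1}\le\int ds\,|m(s)|\int_{I\triangle(I-s)}|F| .
\end{equation}
The set $I\triangle(I-s)$ has measure at most $2|s|$ and lies within distance $|s|$ of the endpoints of $I$. So the right-hand side is $\E$ for $F=H-1$ and for $F=\bar\zeta$. The function on the left is uniformly bounded, so its $L^2$ norm is also $\E$.

Let $\tilde u_j$ be the convolution of $1_I(H-1)$ with the kernel that defines $U_j$. Put $\tilde u=p\tilde u_\alpha+r\tilde u_\beta$ and $Q=\int_\R\tilde u_\alpha\tilde u_\beta$. By \eqref{cut}, the integrals of $u_\alpha$, $u_\beta$ and $N-1$ over $I$ all equal $\int_I(H-1)+\E$. Since $N-1=u_\alpha+u_\beta+u_\alpha u_\beta$, we conclude that
\begin{equation}\label{mean}
\int_Iu=-\int_Iu_\alpha u_\beta+\E=-Q+\E .
\end{equation}

Let $\|\cdot\|$ be the norm of $L^2(\R)$, and let $\|F\|_\chi^2=\frac1{2\pi}\int d\omega\,\chi^{-2}|\hat F(i\omega)|^2\le\|F\|^2$. Plancherel's theorem and \eqref{m2} give
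\begin{equation}\label{coercive}
p\|\tilde u_\alpha\|_\chi^2+r\|\tilde u_\beta\|^2\le cQ .
\end{equation}
In particular $Q\ge0$ and $\|\tilde u\|_\chi\le\sqrt{cQ}$. By \eqref{cut}, the function $y=1_I\bar\zeta$ satisfies $\|y-\tilde u-Ty\|=\E$. By \eqref{PR} and \eqref{m1}, $\|Ty\|\le\rho\|y\|_\chi$. Therefore
\begin{equation}\label{ybound}
(1-\rho)\|y\|_\chi\le\sqrt{cQ}+\E .
\end{equation}

We now integrate $\bar\zeta=u+T\bar\zeta$ over $I$ and write $U_j=1+u_j$. Using \eqref{cut} and \eqref{mean}, we get
\[
(1-pq_\beta-rq_\alpha)\int y=-Q+p\int\tilde u_\alpha\,(\ell_\beta*y)+r\int\tilde u_\beta\,(\ell_\alpha*y)+\E .
\]
By \eqref{m1}, \eqref{coercive} and \eqref{ybound}, the two integral terms on the right add up to at most
\[
\big(pq_\beta\|\tilde u_\alpha\|_\chi+rq_\alpha\|\tilde u_\beta\|\big)\|y\|_\chi\le q_*\sqrt{cQ}\,\|y\|_\chi\le\frac{cq_*}{1-\rho}\,Q+\E\sqrt Q .
\]
By \eqref{m3} the coefficient of $Q$ is less than one. Young's inequality thus gives $\int y\le-c_1Q+\E$ with some $c_1>0$. Finally,
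\[
b\int y\ge b\int_I\zeta=\log\frac{Z(X_1)}{Z(X_0)},
\]
and $r\int_Iu_\beta^2\le cQ+\E$ by \eqref{cut} and \eqref{coercive}. This proves \eqref{energy}.
\end{proof}

\subsection{Consequences}

The next two lemmas, together with Lemma \ref{L.upper}, prove Theorem \ref{T.limit}.

\begin{lemma}\label{L.limit}
Assume \eqref{range}. Then $H(X)\to1$ as $X\to-\infty$.
\end{lemma}

\begin{proof}
Take $X_1=0$ in \eqref{energy}. Since $Z$ is bounded above, $\int_{-\infty}^0u_\beta^2<\infty$. The derivative $U_\beta'=\beta(U_\beta-V_\beta)$ is bounded, so $u_\beta\to0$ as $X\to-\infty$. The multiplier of $U_\beta$ has no zeros on $i\R$. Hence (W1), applied to $H-1$, gives $v_j(e^X)\to1$ and $k_j*H\to1$. Dominated convergence in \eqref{Heq} then shows
\[
H=(pk_\beta+rk_\alpha)*H+o(1)\to1 .\qedhere
\]
\end{proof}

\begin{lemma}\label{L.infinity}
Assume \eqref{range}. If $h\not\equiv1$, then $\int_0^\infty dx\,x^{1-2\lambda}h(x)<\infty$. Consequently $g$ has finite first and second moments.
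\end{lemma}

\begin{proof}
Suppose that $\int_0^\infty u_\beta^2<\infty$. The proof of Lemma \ref{L.limit} then shows $H\to1$ at $+\infty$ as well, so $Z\to1$ at both ends. Letting $I$ exhaust $\R$ in \eqref{energy} gives $u_\beta\equiv0$. Then $V_\beta\equiv1$, and $h\equiv1$ by injectivity of the Laplace transform.

Thus $\int_0^\infty u_\beta^2=\infty$, and \eqref{energy} with $X_0=0$ shows that $Z\to0$ as $X\to\infty$. Since $M\le CZ$, the functions $M$, $V_j$ and $U_j$ also tend to zero.

Fix $\nu\in(1/2,b)$ and let $S(X)=\sup_{Y\le X}e^{\nu Y}M(Y)$. From $M\le C(U_\alpha+U_\beta)\,k_0*M$ we get $e^{\nu X}M(X)\le\frac12S(X)$ for all large $X$. Hence $S$ is bounded. By \eqref{linear}, $U_j$ and $V_j$ are then at most $Ce^{-\nu X}$, and \eqref{MN} gives $M\le Ce^{-2\nu X}$.

Since $2\nu>1$ and $M$ is bounded, the identity $V_j=k_j*M$ now yields $V_j\le Ce^{-(1-j)X}$ for $X\ge0$. The same bound follows for $U_j$. So by \eqref{MN} the function
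\[
e^{(a+b)X}M(X)=\frac1{\Gamma(a+b)}\int_0^\infty dx\,x^{1-2\lambda}e^{-xe^{-X}}h(x)
\]
stays bounded as $X\to\infty$. Monotone convergence gives the first claim. The second follows because $h$ is bounded and $2\lambda<1$.
\end{proof}

\section{Uniqueness}

For the rest of the paper $\alpha=\beta=\lambda$. Thus $a=b=1-\lambda$, and we drop the index $j$. We have $N=U^2$. The multiplier of $U$ divided by that of $N$ is $\Psi/2$, where
\[
\Psi(\mu)=\hat k(\mu)\Big(1+\frac\lambda{\lambda-\mu}\Big),\qquad\hat k(\mu)=\frac{B(a+\mu,a)}{B(a,a)} .
\]
Both functions are continued meromorphically. We work on the line $\re\mu=-\sigma$ with $\sigma=a+\frac12$, and note that $a<\sigma<2a$.

\begin{lemma}\label{L.circle}
For all $\omega\in\R$ we have $\re\Psi(-\sigma+i\omega)\le4/(3e)$.
\end{lemma}

\begin{proof}
Let $d_n(\lambda)=\lambda(\lambda+1)\cdots(\lambda+n-1)/n!$, with $d_0=1$. Then
\[
B(a+\mu,a)=\sum_{n\ge0}\frac{d_n(\lambda)}{a+n+\mu},\qquad\sum_{n\ge0}\frac{d_n(\lambda)}{n+1}=\frac1a .
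\]
For $\mu=-\sigma+i\omega$, partial fractions give
\[
B(a,a)\Psi(\mu)=\sum_{n\ge0}\Big(1+\frac\lambda{n+1}\Big)\frac{d_n(\lambda)}{n-\frac12+i\omega}+\frac\lambda a\,\frac1{\frac32-i\omega} .
\]
Put $t=\frac14+\omega^2$. The terms $n=0,1$ and the last term together have real part
\[
-\frac{1-\lambda^2/2}{2t}+\frac\lambda a\,\frac3{2(t+2)}\le2\lambda\Big(\frac3{2(t+2)}-\frac7{16t}\Big)\le\frac{2\lambda}6 .
\]
The last inequality is equivalent to $8t^2-35t+42\ge0$, which holds for all $t$.

For $n\ge2$ we use $d_n(\lambda)\le2\lambda d_n(\frac12)$ and the identity $d_n(\frac12)/(n-\frac12)=2d_{n-1}(\frac12)-2d_n(\frac12)$. The sum of these terms therefore has real part at most $2\lambda\cdot\frac76\cdot2d_1(\frac12)=2\lambda\cdot\frac76$. Altogether $B(a,a)\re\Psi\le8\lambda/3$. By Jensen's inequality,
\[
B(a,a)=\int_0^1dy\,e^{-\lambda\log(y(1-y))}\ge e^{2\lambda}\ge2e\lambda,
\]
and the lemma follows.
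\end{proof}

\begin{proof}[Proof of Theorem \ref{T.unique}]
By Lemmas \ref{L.upper} and \ref{L.infinity}, the integrals $\int_0^\infty dx\,x^{-\lambda}h_i(x)$ are finite. After rescaling $h_1$ we may assume that they are equal. We show that then $h_1=h_2$. Let $U^{(i)}$ and $N^{(i)}$ be the transforms of $h_i$, and set
\[
\eta=e^{\sigma X}(H_1-H_2),\quad\mathcal U=e^{\sigma X}(U^{(1)}-U^{(2)}),\quad\NN=e^{\sigma X}(N^{(1)}-N^{(2)}).
\]
Since $0<\sigma<2a$, the same two lemmas give $\eta\in L^1(\R)$.

By our normalization, we may replace $1-e^{-\xi}$ with $1-e^{-\xi}-\xi$ in the integral for $U^{(1)}-U^{(2)}$. After this change, $\mathcal U$ and $\NN$ are convolutions of $\eta$ with bounded kernels that decay exponentially at both ends. In particular they belong to $L^2(\R)$. The formula
\[
\int_0^\infty d\xi\,\xi^{z-1}(1-e^{-\xi}-\xi)=-\Gamma(z),\qquad-2<\re z<-1,
\]
shows that the Fourier transforms of these kernels are the second and fourth expressions in \eqref{symbols}, evaluated at $\mu=-\sigma+i\omega$. Thus $\hat{\mathcal U}(i\omega)=\frac12\Psi(-\sigma+i\omega)\hat\NN(i\omega)$.

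On the other hand, $N=U^2$ gives $\NN=(U^{(1)}+U^{(2)})\,\mathcal U$, and $0<U^{(1)}+U^{(2)}<4.02$ by Lemma \ref{L.upper}. Plancherel's theorem and Lemma \ref{L.circle} now imply
\[
\frac1{4.02}\int\NN^2\le\int\NN\,\mathcal U\le\frac2{3e}\int\NN^2 .
\]
Since $3e/2>4.07$, we get $\NN=0$. The multiplier of $N$ has no zeros on $\re\mu=-\sigma$, so $\eta=0$.
\end{proof}

\section{The oscillations}

\subsection{The characteristic roots}

Equation \eqref{char} says that $\Delta(\mu)=0$, where
\[
\Delta(\mu)=\lambda-\mu-(2\lambda-\mu)\hat k(\mu)=(\lambda-\mu)(1-\Psi(\mu)).
\]

\begin{lemma}\label{L.roots}
In $\re\mu\ge0$ the function $\Delta$ has exactly two zeros. They are simple and have the form $\mu_\pm=\mu_1\pm i\mu_2$ with $\mu_1,\mu_2>0$.
\end{lemma}

\begin{proof}
We have $\Delta(0)=-\lambda$. At all other points of the closed half-plane, $|\hat k|<1$ and $\Delta=\lambda(1-\hat k)F$, where by \eqref{ellhat}
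\[
F(\mu)=1-\frac\mu\lambda-\frac{\hat k}{1-\hat k}=1-\frac\mu\lambda-\frac{a/\mu+\hat\ell}{1-\hat\ell} .
\]
Since $\ell$ is decreasing, $\omega\im\hat\ell(i\omega)\le0$. For $\omega\ne0$ this gives
\[
\re F(i\omega)=1-\re\frac{\hat\ell}{1-\hat\ell}-\frac{a\im\hat\ell}{\omega|1-\hat\ell|^2}\ge1-\frac q{1-q}>0,
\]
because $q<0.31$. Furthermore, $F\sim-\mu/\lambda$ as $|\mu|\to\infty$, and $F\sim-a/((1-q)\mu)$ as $\mu\to0$.

The boundary of $\{\re\mu>0,\ \eps<|\mu|<1/\eps\}$ consists of two arcs and two segments. Along each of them, with positive orientation, $\arg F$ increases by $\pi+o(1)$ as $\eps\to0$. Hence $F$ has two zeros in the half-plane, counted with multiplicity.

Neither zero is real. For $0<\mu<1$ we have $\hat k(\mu)>\hat k(1)=1/2$, so $F(\mu)<0$. For $\mu\ge1$ it is clear that $F(\mu)<0$. The zeros therefore form a conjugate pair.
\end{proof}

\subsection{The expansion}

\begin{proof}[Proof of Theorem \ref{T.osc}]
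It remains to prove \eqref{expansion}. Let $\eta=H-1$ and
\[
w(X)=v(e^X)-1=\lambda\int_0^\infty ds\,e^{-\lambda s}\eta(X+s).
\]
The measure $k(s)\,ds$ is invariant under $e^{-s}\mapsto1-e^{-s}$. So \eqref{Heq} becomes
\begin{equation}\label{etaeq}
\eta=k*\eta+k*w+J,\qquad J(X)=\int_0^\infty ds\,k(s)\,\eta(X-s)\,w\big(X+\log(1-e^{-s})\big).
\end{equation}
Put $\phi(X)=\sup_{(-\infty,X]}(|\eta|+|w|)$. Then $|J|\le\phi^2$, and $\phi\to0$ as $X\to-\infty$ by Theorem \ref{T.limit}.

We first show that $\phi>0$ everywhere. We have $w'=\lambda(w-\eta)$, and \eqref{etaeq} gives $|\eta|\le Ck*(|\eta|+|w|)$. If $\phi(X_0)=0$, it follows that
\[
\phi(X_0+\eps)\le C\Big(\eps+\int_0^\eps k\Big)\phi(X_0+\eps).
\]
Thus $\phi(X_0+\eps)=0$ for some $\eps>0$ independent of $X_0$. Iterating gives $h\equiv1$, which is excluded.

The linear part of the right-hand side of \eqref{etaeq} has multiplier $\Psi$, and $\Psi\ne1$ on $i\R$. By (W2), there are $m_1,m_2\in L^1(\R)$ such that
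\[
\eta=J+m_1*J,\qquad w=m_2*J,\qquad\hat m_1=\frac{(2\lambda-\mu)\hat k}{\Delta},\qquad\hat m_2=\frac\lambda\Delta .
\]
These multipliers are meromorphic in $\re\mu\ge0$ and tend to zero at infinity. Their only poles there are the simple poles $\mu_\pm$, and the residues are nonzero.

The function $1/(\mu-\mu_+)$ is the multiplier of the $L^1$ kernel $-e^{\mu_+s}1_{\{s<0\}}$. Subtracting the polar parts from $\hat m_i$ therefore leaves the multiplier of some $\tilde m_i\in L^1$. This multiplier is bounded and holomorphic in the right half-plane and continuous up to $i\R$, so $\tilde m_i$ is supported in $[0,\infty)$. We obtain
\begin{equation}\label{split}
\eta=J+\tilde m_1*J+\re(r_1Y),\qquad w=\tilde m_2*J+\re(r_2Y),
\end{equation}
where $r_1,r_2$ are nonzero complex constants and
\[
Y(X)=-\int_0^\infty ds\,e^{-\mu_+s}J(X+s).
\]
Note that $Y'=\mu_+Y+J$ and that $Y\to0$ as $X\to-\infty$.

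Let $Y^*(X)=\sup_{(-\infty,X]}|Y|$. By \eqref{split}, $\phi\le C\phi^2+CY^*$. For all sufficiently negative $X$ we thus have
\[
0<\phi\le CY^*,\qquad|Y'-\mu_+Y|\le C(Y^*)^2 .
\]
The supremum $Y^*(X)$ is attained at some $X'\le X$. At that point $|Y|'\ge\mu_1|Y|-C|Y|^2>0$, which forces $X'=X$. Hence $Y^*=|Y|>0$, and $Y'/Y=\mu_++O(|Y|)$.

This gives first $|Y|\le Ce^{\mu_1X/2}$, so that the error term is integrable at $-\infty$. Integrating, we get $Y=Y_0e^{\mu_+X}(1+o(1))$ with $Y_0\ne0$. Integrating once more with this improved bound,
\[
Y=Y_0e^{\mu_+X}+O(e^{2\mu_1X}).
\]
Since $J+\tilde m_1*J=O(\phi^2)=O(e^{2\mu_1X})$, the first identity in \eqref{split} yields \eqref{expansion} with $Ae^{i\varphi}=r_1Y_0\ne0$.
\end{proof}

\end{document}
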